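\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Principal sheaves on singular varieties]
{Moduli space of principal sheaves over families of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

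\begin{document}

\begin{abstract}
G\'omez and Sols constructed a projective moduli space of semistable
principal sheaves on a smooth complex projective variety, for a connected
reductive group. We construct a moduli space on the fibers of any flat
projective family with reduced equidimensional geometric fibers. The fibers
may be reducible and arbitrarily singular, the base may have positive or
mixed characteristic, and the group may be disconnected and nonconstant.
The objects are principal bundles wherever the underlying sheaf is locally
free.

The space is always quasi-projective, and we determine exactly which
one-parameter families have a limit. It is projective in characteristic
zero, and whenever the characteristics divide neither the number of
components of the group nor its torsion index. Examples show that limits
can fail to exist if the fibers are not reduced, if the group is not
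reductive, or if the characteristic is unrestricted.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a connected scheme of finite type over an excellent ring, for
instance over a field or over $\ZZ$. Let $p_S:X\to S$ be a flat projective
morphism, polarized by $\SO_X(1)$, whose geometric fibers are reduced of
pure dimension $n\geq1$. Let $G$ be a reductive group over $X$. By this we
mean a smooth affine group scheme with $G^\circ$ reductive and $G/G^\circ$
finite.

When $X$ is a smooth complex curve and $G$ is constant and connected,
Ramanathan \cite{Ra} obtained a projective moduli space of semistable
principal bundles. G\'omez and Sols \cite{G-S} extended this to smooth
complex varieties of any dimension. Their objects are triples $(P,E,\psi)$,
where $E$ is a torsion free sheaf, $P$ is a principal bundle on the whole
open set $U_E$ where $E$ is locally free, and $\psi$ identifies $E|_{U_E}$
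with the bundle associated to $P$ by the adjoint representation. Schmitt
\cite{Sch1,Sch2} did the same with a faithful representation. Still for
smooth varieties, positive characteristic is treated in
\cite{GLSS1,GLSS2} (see \cite{He} for curves), and a construction by means
of stacks is given in \cite{GHZ}.

For singular varieties the closest result is due to Langer \cite{La3}, after
work of Bhosle \cite{Bh} and Schmitt \cite{Sch3}. For families with
\emph{integral} fibers in \emph{characteristic zero}, he obtains a projective
moduli space of objects which are principal bundles on some dense open set.
He shows that, in degree zero, they are principal bundles on all of $U_E$,
provided that the fibers are \emph{Gorenstein} and the representation is
\emph{orthogonal}. Mu\~noz Casta\~neda and Schmitt \cite{M-S} have analogous
results for reducible nodal complex curves. The purpose of this article is
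to go beyond these four restrictions, in all dimensions.

We fix a vector bundle $V=\bigoplus_aV_a$ on $X$, with summands of ranks
$r_a>0$ and total rank $r$, a trivialization of $\det V$, and a closed
embedding of groups
$$
\rho:G\hookrightarrow\prod\nolimits_a\GL(V_a),\qquad \det\circ\rho=1 .
$$
Several summands are allowed, as in \cite{GHZ}, in order to have bundles of
nonzero degree when $G$ is not semisimple. An object $F=\bigoplus_aF_a$ is
called \emph{graded}, and we write
$\mathbf F=\bigoplus_aF_a^{\oplus r_a}$. A section of $\mathbf F$ is thus a
graded homomorphism $\SO^r\to F$. Let $I=\Sym(\bV^\vee)^G$ be the
$\SO_X$-algebra of invariant polynomials, and $\omega\in I$ the determinant.

\begin{definition}\label{defprincipal}
A principal $G$-sheaf on a geometric fiber of $X$ is a triple
$\SP=(P,E,\psi)$, with $E$ a graded torsion free sheaf, $P$ a principal
$G$-bundle on $U_E$, and $\psi:P(V)\to E|_{U_E}$ a graded isomorphism,
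such that:
\begin{enumerate}
\item the polynomials in $I$, which a priori take rational values on local
sections of $\bE$, take regular values on them;
\item if $x$ is a point of codimension one and $s:\SO_x^r\to E_x$ is graded
and injective, then $\operatorname{coker}s$ and $\SO_x/\omega(s)$ have the
same length.
\end{enumerate}
Its numerical invariants $\tau=(\tau_a)$ are the Hilbert polynomials
$\tau_a=P_{E_a}$.
\end{definition}

Families are defined in the Preliminaries. If the fibers are normal, both
conditions hold automatically, also in families, and we are left with plain
triples as in \cite{G-S}.

Filtrations $E_\bullet$ are finite, increasing, indexed by $\ZZ$, and formed
by graded subsheaves with torsion free quotients $E^j=E_j/E_{j-1}$. These
quotients may vanish on some components. Giving $E_\bullet$ is the same as
giving a filtration of the stalk at each generic point.

\begin{definition}
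A $G$-filtration of $\SP$ is a filtration of $E$ which, at each geometric
generic point and in a trivialization of $P$, is the filtration by the
weights of a one-parameter subgroup of $G$.
\end{definition}

To any filtration we attach the rational function
$$
W(E_\bullet)=\sum_a\frac{r_a}{\tau_a}\sum_j j\,P_{E_a^j},
$$
and we write $W\succeq0$ if $W(m)\geq0$ for $m\gg0$.

\begin{definition}\label{defstable}
The principal $G$-sheaf $\SP$ is semistable if $W(E_\bullet)\succeq0$ for
all $G$-filtrations. Those with $W(E_\bullet)=0$ are then called admissible.
It is stable if, in addition, every admissible filtration is scalar, i.e.\
gives a single weight to each $E_a$.
\end{definition}

For an admissible filtration, $\bigoplus E^j$ underlies a principal
$G$-sheaf $\gr\SP$ (see after lemma \ref{extension}). Following \cite{G-S},
we call it an \emph{admissible deformation} of $\SP$.
\emph{S-equivalence} is the equivalence relation generated by
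$\SP\sim\gr\SP$. The main result is the following.

\begin{theorem}\label{main}
Fix numerical invariants $\tau$.
\begin{enumerate}
\item The functor of families of semistable principal $G$-sheaves is
corepresented by a quasi-projective $S$-scheme $\fM_G^\tau$. Its geometric
points are the S-equivalence classes. The isomorphism classes of stable
objects are the geometric points of an open subscheme.
\item If $S$ has characteristic zero, then $\fM_G^\tau$ is projective over
$S$, and its formation commutes with base change.
\item More generally, $\fM_G^\tau$ is projective over $S$ if, at every
geometric point $x$ of $X$, the characteristic divides neither the number of
components of $G_x$ nor, when $n\geq2$, the torsion index of $G_x^\circ$.
\end{enumerate}
\end{theorem}

Here projective means proper with a relatively ample line bundle. The
torsion index is Grothendieck's \cite{Gr1,To}. It equals $1$ for $\GL_r$,
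$\operatorname{SL}_r$ and $\operatorname{Sp}_{2r}$, and for a simply
connected semisimple group it has no prime factor greater than $5$. For a
connected group on a family of reduced curves, (3) imposes no condition.

Projectivity comes from a criterion which holds in every characteristic.
Let $A$ be a complete discrete valuation ring over $S$, with algebraically
closed residue field and fraction field $K$. If $\eta$ is a generic point of
the closed fiber of $X_A$, let $L_\eta$ be the fraction field of the strict
henselization of $\SO_{X_A,\eta}$.

\begin{theorem}\label{reduction}
Let $(P,E,\psi)$ be a semistable principal $G$-sheaf on $X_K$. It extends to
a semistable family over $A$, after a finite extension of $K$, if and only
if $P$ becomes trivial over all the fields $L_\eta$ after a finite extension
of $K$.
\end{theorem}

Thus the singularities of $X$ never obstruct the existence of limits. In
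section \ref{secexamples} we explain how the space of \cite{G-S} is
recovered. We also show that semistable reduction is false for nonreduced
fibers, for nonreductive groups, and in unrestricted characteristic. We do
not treat fibers with components of different dimensions, and we do not
claim that the condition on the torsion index is optimal.

The constructions in \cite{G-S,GLSS1,La3,M-S} go through a moduli space of
tensors with a stability parameter. We use no parameter. In the spirit of
Gieseker \cite{Gi}, we record only the values of the invariants on
$H^0(E(m))$, which gives a point of a vector bundle over $S$, and we apply
King's form of invariant theory \cite{Ki}. The main estimate is proposition
\ref{bounded}, which bounds at once the semistable objects and their limits
in the sense of invariant theory. The idea of testing semistability on the
Harder--Narasimhan filtration comes from \cite{G-S,GLSS1,La3}, and that of
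projecting to $\PP^n$ from \cite{Si,H-L}. Langer \cite{La3} points out two
obstacles in positive characteristic: the lack of a Reynolds operator, and
the definition of pullback on nonnormal varieties. Neither arises here,
because regularity is a property of the generic data and not an extra datum.
Killing ramification by a base change is a familiar step in semistable
reduction, cf.\ \cite{B-S,He,GHZ}.

\section*{Preliminaries}

\noindent\textbf{Notation.}
All schemes are locally noetherian. We assume that $S$ is affine, except in
the gluing step of section \ref{secquotient}. Replacing $\SO_X(1)$ by a
power, which does not affect semistability, we assume that it is very ample
and that $\SO_X(i)$ has no higher cohomology on the fibers for $i>0$. The
fibers have degree $\delta$, so we may assume that $\tau_a$ has leading term
$r_a\delta m^n/n!$. We put $x_+=\max(x,0)$.

An open subset of a flat family with reduced geometric fibers is called
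\emph{dense} if it is dense in every fiber. It is then schematically dense,
and remains so after base change \cite[11.10.10]{EGA}. It is \emph{big} if
its complement has codimension at least two in every fiber.

\begin{lemma}\label{loci}
Let $X'\to T$ be flat and projective, with reduced geometric fibers of
constant pure dimension, and let $U\subset X'$ be open.
\begin{enumerate}
\item The set of $t\in T$ such that $U_t$ is dense in $X'_t$ is open.
\item If $U$ is dense and $U'\subset U$ is a closed subscheme, the condition
$U'_{T'}=U_{T'}$ on $T'\to T$ is represented by a closed subscheme of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is semicontinuity of the fiber dimension of $X'\setminus U$. For (2) we
work locally on $T$. By prime avoidance and (1), there is a section $h$ of
some $\SO(i)$, $i>0$, whose nonvanishing locus $X'_h$ is affine, dense and
contained in $U$. The ideal of $U'\cap X'_h$ is generated by finitely many
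fractions $h_j/h^N$, with $N$ as large as we like. By schematic density, the
condition says that the $h_j$ vanish on $X'_{T'}$. They are sections of the
direct image of $\SO(iN)$, which is a vector bundle compatible with base
change, and we take their zero scheme.
\end{proof}

The group $G$ is geometrically reductive. Hence $I$ is finitely generated,
and the quotient by $G$ of the scheme $\{\omega\neq0\}\subset\bV$ of graded
frames is affine over $X$ \cite[Th.~9.7.6, 6.3.3, 9.4.1]{Al}. This quotient
is therefore the open set $Y_\omega$ of $Y=\Spec_XI$. The monoid
$\prod\operatorname{Mat}_{r_a}$ acts on the right on $\bV$ and on $Y$, and we
denote by $\Gamma=\prod\GL_{r_a}$ its group of units. We fix $b\geq0$ and
finitely many generators $f_\nu\in H^0(X,I(b))$ of the algebra $I$,
homogeneous of degrees $1\leq d_\nu\leq D$.

The following notion is modeled on the pseudo $G$-bundles of
\cite{Sch1,GLSS1}.

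\begin{definition}[Pseudo-principal sheaf]
A family of pseudo-principal sheaves over an $S$-scheme $T$ is a pair
$(E,\sigma)$. Each $E_a$ is a $T$-flat coherent sheaf on $X_T$, whose fibers
are torsion free, of rank $r_a$ on every component, and with Hilbert
polynomial $\tau_a$. The map $\sigma:\bE|_{U_E}\to Y$ is a
$\prod\operatorname{Mat}_{r_a}$-equivariant $X$-morphism, defined on the
total space. Writing $f^\sigma=f\circ\sigma$, we require:

\smallskip
\noindent{\rm(Regularity)} For every local section $f$ of $I$ and every local
homomorphism $s:\SO^N\to\bE$, the coefficients of the polynomial
$f^\sigma\circ s$ extend regularly across the complement of $U_E$.
\end{definition}

The open set $U_E$ is dense and commutes with base change. Regularity need
only be checked for the $f_\nu$ and, locally, for one surjective $s$. It is
therefore preserved by pullback. Over an algebraically closed field it is
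equivalent, by interpolation, to the regularity of the values of the
$f^\sigma$. If $e$ is a local graded frame of $E$, giving $\sigma$ amounts to
giving the point $\sigma(e)$ of $Y$.

We regard $\omega^\sigma$ as a section of $(\det E)^{-1}$ on $U_E$. Where it
is invertible, $\sigma$ is the same thing as a reduction $(P,\psi)$ of $E$
to $G$, by the description of $Y_\omega$. We say that $(E,\sigma)$ is
\emph{nondegenerate} if this happens on a dense open set. By lemma
\ref{loci}, this is an open condition on $T$.

A \emph{projection} is a morphism $\pi:X_T\to\PP^n_T$ given, locally on $T$,
by $n+1$ sections of $\SO_X(1)$ without common zeros. It is finite. The
sheaves $\pi_*E$ and $\pi_*\SO$ are $T$-flat, so they have determinant line
bundles, compatible with base change \cite{K-M}. Let $(E,\sigma)$ be
nondegenerate. Let $B\subset\PP^n_T$ be the dense open set over which $\pi$
is flat, $E$ is locally free and $\omega^\sigma$ is invertible. Locally on
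$B$, a frame $e$ of $E$ with $\omega^\sigma(e)=1$ identifies $\pi_*E$ with
$(\pi_*\SO)^r$. Two such frames differ by a matrix of determinant $1$ over
$\pi_*\SO$, whose determinant over $\SO_B$ is the norm of $1$. So we get a
well defined isomorphism
$$
N_\pi:\det\pi_*E|_B\longrightarrow(\det\pi_*\SO)^{\otimes r}|_B .
$$

\begin{definition}[Family of principal $G$-sheaves]
A family of principal $G$-sheaves over $T$ is a nondegenerate family
$(E,\sigma)$ such that, for every $T'\to T$ and every projection $\pi$ of
$X_{T'}$, the map $N_\pi$ extends to an isomorphism on $\PP^n_{T'}$.
\end{definition}

\begin{lemma}\label{norm}
Let $(E,\sigma)$ be a nondegenerate family over $T$.
\begin{enumerate}
\item The condition of being principal is represented by a closed subscheme
of $T$.
\item Over an algebraically closed field, it is equivalent to (2) of
definition \ref{defprincipal}. For any $T$, it implies that $\omega^\sigma$
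is invertible on all of $U_E$.
\item It holds if $\omega^\sigma$ is defined and invertible on a big open
set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider first a single projection. Locally on the base, $N_\pi$ is a
rational section $h/g$ of some $\SO(i)$, where $g$ and $h$ are forms which
are nonzero on every fiber. It extends to a trivialization if and only if
$i=0$ and $h$ is the product of $g$ by a unit of the base. This says that
two maps to a projective space of forms agree, so it is a closed condition.
The projections are parametrized by a dense open subset of a projective
bundle over $T$, and lemma \ref{loci}(2) gives the claim.

(2) For $x$ of codimension one, put
$$
d_x=\length(\operatorname{coker}s)-\length(\SO_x/\omega^\sigma(s)).
$$
This does not depend on $s$, since an injective square matrix over $\SO_x$
and its determinant have cokernels of equal length. It is zero for almost
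all $x$. Let $y\in\PP^n$ have codimension one, and choose $s$ on the
semilocal ring of $\pi^{-1}(y)$. The composition $N_\pi\circ\det(\pi_*s)$ is
the norm of $\omega^\sigma(s)$, hence
$$
\operatorname{ord}_yN_\pi=-\sum_{\pi(x)=y}[k(x):k(y)]\,d_x .
$$
A general projection separates any finite set of points of codimension one.
So all the $N_\pi$ extend if and only if all the $d_x$ vanish. (It suffices
to consider closed points of the space of projections, since it is reduced.)
If $x\in U_E$, then $d_x=0$ means that $\omega^\sigma$ is invertible at $x$.
The last assertion follows from Krull's principal ideal theorem, applied on
each geometric fiber.

(3) In this case $B$ is big, because a torsion free sheaf on $\PP^n$ is
locally free in codimension one. Hence $N_\pi$ and its inverse extend.
\end{proof}

So a family of principal $G$-sheaves is a triple $(P,E,\psi)$ with $P$
defined on $U_E$, and over a geometric point we recover definition
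\ref{defprincipal}. If the fibers of $X$ are normal, then $U_E$ is big and
functions on it extend. In that case every triple is a family of principal
$G$-sheaves, by (3).

We turn to filtrations. Let $F$ be a filtered graded vector space. Choose a
basis adapted to the filtration, and give weight $j$ to the coordinates
belonging to $F^j$. A polynomial on $\mathbf F$ is \emph{compatible} with
$F_\bullet$ if all its monomials have weight $\geq0$. Equivalently, it has no
pole at $t=0$ on the Rees module $\bigoplus t^j\mathbf F_j$, so the basis is
irrelevant. Compatibility is preserved by pullback along a filtered map
$F'\to F$. If each $F'_j$ maps onto $F_j$, it can be checked after pullback.

A filtration of a pseudo-principal sheaf on a geometric fiber is
\emph{compatible} if all the $f_\nu^\sigma$ are compatible with it at every
generic point $\eta$. The same then holds for every $f^\sigma$, $f\in I$.
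Let $\delta_\eta$ be the degree of the component of $\eta$, and put
$$
\ell_\eta(E_\bullet)=\sum_jj\dim E^j_\eta,\qquad
\ell(E_\bullet)=\frac1\delta\sum_\eta\delta_\eta\ell_\eta(E_\bullet)
=\lim_{m\to\infty}W(E_\bullet)(m).
$$

\begin{definition}
A pseudo-principal sheaf is semistable if $W(E_\bullet)\succeq0$ for all
compatible filtrations. Those with $W(E_\bullet)=0$ are then called
admissible. A family is semistable if its geometric fibers are.
\end{definition}

\begin{lemma}\label{gfilt}
If $(E,\sigma)$ is nondegenerate, every compatible filtration has
$\ell_\eta\geq0$ for all $\eta$. The $G$-filtrations are the compatible
filtrations with $\ell=0$. In particular, for principal $G$-sheaves the two
notions of semistability agree, and so do those of admissible filtration.
\end{lemma}

\begin{proof}
We work over an algebraic closure of $k(\eta)$. Let $e$ be a frame adapted
to a compatible filtration, $\lambda$ the diagonal one-parameter subgroup of
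$\Gamma$ given by the weights, and $y=\sigma(e)\in Y_\omega$. Compatibility
implies that $y_0=\lim_{t\to0}y\lambda(t)$ exists in $Y$. Since
$\omega(y\lambda(t))=t^{\ell_\eta}\omega(y)$, we get $\ell_\eta\geq0$.

If $\ell_\eta=0$, then $y_0$ lies in $Y_\omega$, which is the orbit of $y$.
A limit which stays in the orbit is conjugate to the initial point under the
unipotent radical of the parabolic subgroup of $\lambda$ (Kraft and Kuttler;
see \cite[Prop.~2.1.2]{GLSS1}, \cite[Th.~3.3]{BMRT}). So $y_0=\sigma(e')$ for
another adapted frame $e'$. As $y_0$ is fixed by $\lambda$, the subgroup
$e'\lambda e'^{-1}$ lies in $G$, and it defines the filtration.

Conversely, in a basis of eigenvectors for a one-parameter subgroup of $G$,
all the monomials of an invariant have weight zero. This applies to $\omega$
too, so $\ell_\eta=0$. For the last assertion, note that $\ell>0$ implies
$W\succ0$.
\end{proof}

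Given a field $K$ and a $K$-point of $X$, we call a pair $(E,\sigma)$ over
$\Spec K$ \emph{null} if it has a compatible filtration, defined over $K$,
with $\sum j\dim E^j<0$. A pseudo-principal sheaf is \emph{null} if one of
its generic stalks is. This is equivalent to having a compatible filtration
with $\ell<0$, as we can give weight zero to the other components. Semistable
objects are not null.

\begin{lemma}\label{descent}
A pair over $K$ which is null over the separable closure of $K$ is null
over $K$.
\end{lemma}

\begin{proof}
Let $\Gamma^1\subset\Gamma$ be the kernel of the total determinant, acting
on $E\cong K^r$. If the weights $(j_i)$ are compatible and have negative sum,
then the weights $(rj_i-\sum_lj_l)$ have sum zero and give positive weight to
all the monomials. Conversely, if $(j_i)$ has the latter property, then
$(Dj_i-1)$ is compatible and has negative sum. So the pair is null over a
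field if and only if a one-parameter subgroup of $\Gamma^1$ defined over that
field drives the vector $(f_\nu^\sigma)$ to $0$. This property descends along
separable algebraic extensions, by a theorem of Hesselink \cite{Hes},
\cite[Th.~4.7]{BMRT}.
\end{proof}

\begin{lemma}\label{extension}
Let $A$ be a discrete valuation ring over $S$ with uniformizer $\varpi$ and
fraction field $K$, and let $(E,\sigma)$ be a family over $K$. For each
generic point $\eta$ of the closed fiber, let $\Lambda_\eta$ be a graded
$\SO_{X_A,\eta}$-lattice in the corresponding generic stalk of $E$, on which
the $f_\nu^\sigma$ have integral coefficients. Then $(E,\sigma)$ extends to a
family $(\SE,\sigma)$ over $A$ with $\SE_\eta=\Lambda_\eta$.
\end{lemma}

\begin{proof}
The closed fiber is reduced. Hence $\SO_{X_A,\eta}$ is a discrete valuation
ring with uniformizer $\varpi$, and a local section of $\SO_{X_A}[1/\varpi]$
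which is integral at the points $\eta$ is regular.

Let $\SE$ be the quasi-coherent sheaf on $X_A$ of sections of $E$ which lie
in the $\Lambda_\eta$. As $E$ is torsion free, it embeds in some
$\SO_{X_K}(i)^N$. After scaling, the embedding is integral on the lattices.
Then $\SE\subset\SO_{X_A}(i)^N$, so $\SE$ is coherent and flat. Its closed
fiber injects into the sum of the $\Lambda_\eta/\varpi\Lambda_\eta$, so it is
torsion free with the right ranks.

For a local homomorphism $s$ into $\bigoplus\SE_a^{\oplus r_a}$, the
coefficients of $f_\nu^\sigma\circ s$ are regular on the generic fiber and at
the points $\eta$. Hence they are regular. In particular, for a local frame
$e$ the functions $f_\nu^\sigma(e)$ are regular, so $\sigma(e)$ extends to a
point of $Y$.
\end{proof}

Given a compatible filtration of $(E,\sigma)$ over $k$, apply the lemma to
$A=k[t]_{(t)}$ and the lattices generated by the $t^jE_{j,\eta}$. Then $\SE$
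is the Rees sheaf, and we denote its closed fiber by $\gr(E,\sigma)$. Its
sheaf is $\bigoplus E^j$, and its polynomials are the parts of weight zero of
the $f^\sigma$. For a $G$-filtration of a nondegenerate object,
$\omega^\sigma$ has weight zero, so $\gr(E,\sigma)$ is nondegenerate. If
moreover $(E,\sigma)$ is principal, so is $\gr(E,\sigma)$, by lemma
\ref{norm}(1).

\section{Construction of $R$}\label{secR}

Let $m$ be a large integer and $H_a=\SO_S^{\tau_a(m)}$. Let $Z$ be the total
space of the vector bundle
$$
\bigoplus_\nu\Sym^{d_\nu}(\bH^\vee)\otimes p_{S*}\SO_X(d_\nu m+b)
$$
over $S$. By regularity, a family $(E,\sigma)$ and a graded homomorphism
$q:H\otimes\SO(-m)\to E$ give a point
$z(q,\sigma)=(f_\nu^\sigma\circ q)_\nu$ of $Z$. We call $(q,E,\sigma)$ a
\emph{based} family if, on each fiber, $E$ is $m$-regular and $q$ induces an
isomorphism $H\cong H^0(E(m))$. Let $Q$ be the open subscheme of the product
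of Quot schemes which parametrizes the pairs $(q,E)$ with these properties,
with $E_a$ torsion free of rank $r_a$ on every component and Hilbert
polynomial $\tau_a$.

\begin{lemma}\label{R}
Based families are represented by a closed subscheme $R$ of $Q\times_SZ$.
\end{lemma}

\begin{proof}
Let $E$ be the universal quotient over $Q\times_SZ$. Over $U_E$, the
equivariant maps $\sigma$ form a scheme $Y(E)$, locally isomorphic to the
pullback of $Y$. The morphism
$$
Y(E)\longrightarrow\bigoplus_\nu\Sym^{d_\nu}(\bE^\vee)(b)
\subset\bigoplus_\nu\Sym^{d_\nu}(\bH^\vee)\otimes\SO(d_\nu m+b)
$$
is a closed immersion, because evaluation at a frame gives back the closed
immersion $(f_\nu)$ of $Y$. The factor $Z$ provides a section of the last
bundle. By lemma \ref{loci}, the condition that it lie in $Y(E)$ over $U_E$
defines a closed subscheme $R$. The resulting $\sigma$ is regular, since $q$
is surjective and the section is defined everywhere.
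\end{proof}

We now show that all semistable objects appear in $R$. In this section and
the next, $C$ denotes constants depending only on $X/S$, $\rho$, the $f_\nu$
and $\tau$.

On a geometric fiber choose a projection $\pi$. For a torsion free sheaf $F$,
let $e(F)$ and $\mu(F)$ be the rank and the slope of $\pi_*F$. They depend
only on $P_F$. Slope semistability and Harder--Narasimhan filtrations on the
fiber refer to $\mu$. We use three known facts, valid in any characteristic.
\begin{enumerate}
\item[(a)] A torsion free sheaf $F$ of rank $e$ on $\PP^n$ has
$h^0(F)\leq e\,(\mu_{\max}(F)+c)_+^n/n!$, with $c$ depending only on $e$ and
$n$ (\cite[Th.~3.3.1]{H-L}, \cite[Th.~3.3]{La2}).
\item[(b)] On $\PP^n$, tensor products of slope semistable sheaves are slope
semistable modulo torsion (\cite{M-R}, \cite[Th.~6.1]{La1}). The same follows
for symmetric powers, which are quotients of the same slope.
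\item[(c)] The pure sheaves on the fibers with given Hilbert polynomial and
$\mu_{\max}$ bounded above form a bounded family \cite[Th.~4.2, 4.4]{La1}. So
do their saturated subsheaves of slope bounded below
\cite[Lemme~2.5]{Gr2}.
\end{enumerate}

The sheaf $\pi_*\SO(n+1)$ is $0$-regular, hence globally generated. As its
degree is fixed, $\mu_{\max}(\pi_*\SO)\leq C$. If $F$ is slope semistable,
two consecutive Harder--Narasimhan slopes of $\pi_*F$ differ by at most
$n+1$. Otherwise the corresponding term would be a $\pi_*\SO$-submodule and
would destabilize $F$. So, if $F$ is slope semistable and $e(F)$ is bounded,
all the slopes of $\pi_*F$ are within $C$ of $\mu(F)$, and (a) gives
\begin{equation}\label{h0}
h^0(F(m))\leq e(F)\,(m+\mu(F)+C)_+^n/n! .
\end{equation}

For a filtration of a graded vector space $H$ with $\dim H_a=\tau_a(m)$, put
$$
w(H_\bullet)=\sum_a\frac{r_a}{\tau_a(m)}\sum_jj\dim H_a^j .
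$$

\begin{proposition}\label{bounded}
There are $L\geq0$ and $m_0$ with the following property. Every
pseudo-principal sheaf with $\mu_{\max}(E)>L$ has a compatible filtration
$E_\bullet$ such that
$$
w\big(H\cap H^0(E_\bullet(m))\big)<0
$$
for all $m\geq m_0$ and all graded subspaces $H\subseteq H^0(E(m))$ with
$\dim H_a=\tau_a(m)$. In particular, semistable objects have
$\mu_{\max}(E)\leq L$.
\end{proposition}

\begin{proof}
The last assertion follows by taking $m\gg0$ and $H=H^0(E(m))$. Let
$F_1\subset\dots\subset F_l=E$ be the Harder--Narasimhan filtration, with
factors $F^k$ of slopes $\mu_1>\dots>\mu_l$. It is graded, and
$l\leq r\delta$. At each generic point fix a basis adapted to it.

\smallskip
\noindent\emph{Step 1. If a monomial of multidegree $(i_1,\dots,i_l)$ occurs
in some $f_\nu^\sigma$ at some generic point, then $\sum i_k\mu_k\leq C$.}

Work on the big open subset of $\PP^n$ where $\pi_*\SO$ and the $\pi_*F^k$
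are locally free. By regularity, $f_\nu^\sigma$ defines a section of
$\Sym^{d_\nu}((\pi_*\bE)^\vee)\otimes\pi_*\SO(b)$. This bundle has an
increasing filtration by the value of $\sum i_k\mu_k$, whose factors are sums
of the bundles
$$
\Big(\bigotimes_k\Sym^{i_k}((\pi_*\mathbf F^k)^\vee)\Big)\otimes\pi_*\SO(b).
$$
By (b), such a bundle has $\mu_{\max}\leq-\sum i_k\mu_k+C$. Take the largest
value of $\sum i_k\mu_k$ among the monomials which occur. Our section lies in
that term of the filtration and has nonzero image in the factor. Hence
$\mu_{\max}\geq0$ for that factor, which proves the claim.

\smallskip
\noindent\emph{Step 2. Choice of the weights.}

Consider the following conditions on $\lambda\in\mathbb R^l$:
$$
\lambda_1\leq\dots\leq\lambda_l,\qquad
\sum_ki_k\lambda_k\geq0,\qquad
\sum_ke(F_a^k)\lambda_k=0,
$$
for all multidegrees which occur and all $a$. Only finitely many such systems
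are possible, and their coefficients are integers. The vector $(-\mu_k)$
satisfies the system up to an error $C$, by step 1 and because
$\deg\pi_*E_a$ is fixed. By Hoffman's lemma \cite{Ho}, the distance from a
vector to the solutions of a consistent finite linear system is at most a
constant times the error. So there is a rational solution with
$|\lambda_k+\mu_k|\leq C$. A positive multiple of $\lambda$ defines a
compatible filtration. Scaling does not change the sign of $w$, so we compute
with $\lambda$.

\smallskip
\noindent\emph{Step 3. The estimate.}

Fix $a$, and let $H_a^k$ be the factors of the filtration induced by
$F_\bullet$ on $H_a$. Put
$$
u_a=\frac1{\tau_a(m)}\sum_k\lambda_k\dim H_a^k,\qquad\text{so that}\qquad
w=\sum_ar_au_a .
$$
Let $x_1,\dots,x_N$, with $N=r_a\delta$, be the numbers $\lambda_k$, each
repeated $e(F_a^k)$ times. They have sum zero. Put $\xi_a=\max|x_i|$. By
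\eqref{h0}, if $M=m+C$ with a suitable $C$, then for all $k_0\geq0$
$$
\sum_{k>k_0}\dim H_a^k\leq h^0\big((E_a/F_{a,k_0})(m)\big)
\leq\sum_{k>k_0}e(F_a^k)\,(M-\lambda_k)_+^n/n! .
$$
For $v\geq0$ let $\varphi_v(y)=(y+v)_+(1-y)_+^n$. The sequence
$(\lambda_k+Mv)_+$ is nonnegative and nondecreasing, so summation by parts
gives
$$
\tau_a(m)(u_a+Mv)\leq\sum_k(\lambda_k+Mv)_+\dim H_a^k
\leq\frac{M^{n+1}}{n!}\sum_i\varphi_v(x_i/M).
$$
The number $N'=n!\,\tau_a(m)/M^n$ satisfies $|N'-N|\leq C/M$. Therefore
\begin{equation}\label{key}
N'Mu_a\leq M^2\sum_i\big(\varphi_v(x_i/M)-v\big)+CMv .
\end{equation}
Choose $0<\epsilon<1$, depending only on $n$, such that the second derivative
of $(y+v)(1-y)^n$ is at most $-1$ whenever $|y|\leq v\leq\epsilon$. This is
possible because its value at $y=v=0$ is $-2n$.

If $\xi_a\leq\epsilon M$, take $v=\xi_a/M$. As $\varphi_v(0)=v$ and
$\sum x_i=0$, Taylor's formula and \eqref{key} give
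$$
N'Mu_a\leq C\xi_a-\xi_a^2/2 .
$$

If $\xi_a>\epsilon M$, take $v=1/n$. Then $\varphi_v$ is supported on
$[-1/n,1]$, where its derivative is $-(n+1)y(1-y)^{n-1}$. So
$\varphi_v\leq v$ everywhere, and $\varphi_v\leq v-\epsilon'$ for
$|y|\geq\epsilon$, with $\epsilon'>0$ depending only on $n$. Now \eqref{key}
gives
$$
N'Mu_a\leq CM-\epsilon'M^2 .
$$

Thus, for large $m$, every $Mu_a$ is bounded above by a constant. Moreover
$Mu_a$ is smaller than any prescribed number as soon as $\xi_a$ and $m$ are
large enough. Since $\max_a\xi_a\geq\mu_1-C$, we get $w<0$ when $\mu_1$ and
$m$ exceed suitable constants.
\end{proof}

\section{Construction of $R_1$, $R_2$ and $R_3$}

When $E$ is $m$-regular, we write $w_m(E_\bullet)=w(H^0(E_\bullet(m)))$. For
a given filtration it equals $W(E_\bullet)(m)$ for $m\gg0$. We need to
compare the two uniformly.

Fix the chain of distinct terms of a filtration. The nondecreasing real
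weights which make the chain compatible form a rational polyhedral cone, on
which $W$, $\ell$ and $w_m$ are linear. The chain has length at most
$r\delta$ and the monomials have degree at most $D$, so only finitely many
cones occur. Hence there is an integer $J$ such that all of them are
generated by integral vectors with entries in $[-J,J]$. We call \emph{basic}
the compatible filtrations with weights in $[-J,J]$. Every compatible
filtration is then a positive combination of basic ones, and each of its
proper nonzero terms is a term of one of these.

In positive characteristic the function fields are imperfect, and an object
can become null over an inseparable extension without being null. The next
lemma is proved with this in mind.

\begin{lemma}\label{null}
Consider a family of pseudo-principal sheaves over a scheme $T$ of finite
type over $S$. There is $m_1$ such that every null geometric fiber has a
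compatible filtration with $w_m<0$ for all $m\geq m_1$.
\end{lemma}

\begin{proof}
By noetherian induction, it suffices to prove this on a nonempty open subset
of an integral $T$. We may also replace $T$ by an integral scheme which is
dominant and of finite type over it. Let $\bar t$ be the geometric generic
point.

Suppose that the fiber at $\bar t$ is null. A compatible filtration with
$\ell<0$ spreads out to a filtration with flat factors and torsion free
fibers. The coefficients of the monomials of negative weight vanish on the
generic fiber, hence identically. So the filtration is compatible on every
fiber, and $w_m=W(m)<0$ for $m$ large independently of the fiber.

Suppose that the fiber at $\bar t$ is not null. We show that, after replacing
$T$, no fiber is null. Let $U\subset U_E$ be the dense open set where
$X_T\to T$ is smooth. Let $\Phi\to U$ be the scheme of compatible filtrations
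of the fibers of the vector bundle $E|_U$, with weights in $[-J,J]$ and
negative total weight. It is closed in a finite union of flag bundles.
Partition $\Phi_{\bar t}$ into finitely many smooth locally closed
subvarieties. If one of them were smooth over $U_{\bar t}$ at some point, it
would have a point over the separable closure of the function field of a
component of $X_{\bar t}$. This is excluded by lemma \ref{descent}.

Spreading out, we may assume that $\Phi$ is the union of locally closed
subschemes $\Phi_\alpha$, smooth over $T$. They are nowhere smooth over $U$,
since a nonempty open subset of $\Phi_\alpha$ meets the generic fiber. Now
let $t$ be a geometric point with null fiber. Some basic filtration has
$\ell<0$, so $\Phi_t\to U_t$ has a rational section over some component. It
factors generically through one of the $(\Phi_\alpha)_t$. Along this section
the differential of $(\Phi_\alpha)_t\to U_t$ is surjective, so
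$\Phi_\alpha\to U$ is smooth there. This is a contradiction.
\end{proof}

\begin{proposition}\label{compare}
For all sufficiently large $m$, every pseudo-principal sheaf with
$\mu_{\max}(E)\leq L$ is $m$-regular, and it is semistable if and only if
$w_m(E_\bullet)\geq0$ for all compatible filtrations. In that case, a
compatible filtration has $w_m(E_\bullet)=0$ if and only if it is admissible,
and then its terms are $m$-regular.
\end{proposition}

\begin{proof}
By (c) and lemma \ref{R}, these objects occur in a family of finite type. For
the null ones both conditions fail, by lemma \ref{null}. So we may assume
that $\ell\geq0$ for all compatible filtrations. For a basic filtration,
$$
w_m(E_\bullet)=\sum_a\Big(Jr_a-\frac{r_a}{\tau_a(m)}
\sum_{j=-J}^{J-1}h^0(E_{a,j}(m))\Big).
$$
Apply \eqref{h0} to the Harder--Narasimhan factors of a nonzero subsheaf
$F\subseteq E_a$. We get $h^0(F(m))\leq e(F)(m+C)^n/n!$. If $\mu(F)<-\beta$,
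with $\beta>0$, the last factor improves this bound by
$\big((m+C)^n-(m+C-\beta)_+^n\big)/n!$. So, if some nonzero $E_{a,j}$ has
slope less than $-\beta$,
$$
w_m(E_\bullet)\geq\ell(E_\bullet)+\frac{n\beta/\delta-C}{m}+O(m^{-2}).
$$
Here $C$ does not depend on $\beta$, and the error term is uniform once
$\beta$ is fixed. Fix $\beta>C\delta/n$. Then these filtrations have $w_m>0$
for all $m$ beyond a uniform bound, and hence also $W\succ0$.

The terms of the remaining basic filtrations form a bounded family, by (c).
For large $m$ they are all $m$-regular, and $w_m=W(m)$ has the sign of $W$,
since only finitely many functions $W$ occur.

Thus $w_m$ and $W$ have the same sign on every basic filtration, and the
terms are $m$-regular when this sign is zero. The proposition follows by
writing a compatible filtration as a positive combination of basic ones.
\end{proof}

From now on we fix such an $m\geq m_0$. The group
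$\GL(H)=\prod\GL(H_a)$ acts on $R$ and on $Z$ by composition on the right.
Let $\theta=\prod\det_a^{c_a}$, where the $c_a$ are positive integers
proportional to $r_a/\tau_a(m)$. Let $Z^{ss}$ be the open set where some
semi-invariant of weight $\theta^i$, $i>0$, does not vanish. Its formation
commutes with passage to geometric fibers \cite{Ses,Al}.

A one-parameter subgroup $\lambda$ gives a filtration $H_\bullet$ by weights.
The limit of $z\circ\lambda(t)$ at $t=0$ exists if and only if $z$ is
compatible with $H_\bullet$. So King's criterion \cite[Prop.~2.5]{Ki} reads:
a geometric point $z$ is semistable if and only if $w(H_\bullet)\geq0$ for
all filtrations compatible with $z$. The limit is then semistable if and only
if $w(H_\bullet)=0$.

\begin{proposition}\label{git}
Let $(E,\sigma)$ be a pseudo-principal sheaf on a geometric fiber, and let
$q:H\otimes\SO(-m)\to E$ be any graded homomorphism. Then $z(q,\sigma)$ lies
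in $Z^{ss}$ if and only if $(E,\sigma)$ is semistable and $(q,E,\sigma)$ is
based.
\end{proposition}

\begin{proof}
Assume that $z=z(q,\sigma)$ is semistable. Give weight $-1$ to the kernel of
$H\to H^0(E(m))$ and weight $0$ to the quotient. This is compatible with $z$,
so the kernel is zero. A compatible filtration of $E$ induces on $H$ a
filtration compatible with $z$. Hence $\mu_{\max}(E)\leq L$, by proposition
\ref{bounded}. So $E$ is $m$-regular, and $H=H^0(E(m))$ by dimension. Now
$(E,\sigma)$ is semistable by proposition \ref{compare}.

For the converse, let $H_\bullet$ be compatible with $z$. Let $E_j$ be the
saturation of the subsheaf generated by $H_j$. At each generic point, $H_j$
spans $E_{j,\eta}$, so $E_\bullet$ is compatible. As
$H_j\subseteq H^0(E_j(m))$,
\begin{equation}\label{ineq}
w(H_\bullet)\geq w_m(E_\bullet)\geq0 ,
\end{equation}
with equality on the left only if $H_j=H^0(E_j(m))$ for all $j$.
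\end{proof}

So the preimage $R_1\subset R$ of $Z^{ss}$ represents the based semistable
families.

\begin{proposition}\label{finite}
The morphism $R_1\to Z^{ss}$ is finite.
\end{proposition}

\begin{proof}
It is separated and of finite type. Let $A$ be a discrete valuation ring, and
let $(q,E,\sigma)\in R_1(K)$ have its image $z$ in $Z^{ss}(A)$. Let
$\Lambda_\eta$ be the lattice generated by
$q(H\otimes\SO_{X_A,\eta}(-m))$. It is a split quotient of this module, and
$z$ is integral, so the $f_\nu^\sigma$ are integral on $\Lambda_\eta$. Lemma
\ref{extension} gives a family $(\SE,\sigma)$ over $A$, and $q$ maps into
$\SE$ by construction. By proposition \ref{git}, the closed fiber is
semistable and based. So the morphism is proper.

Now let $(q,E,\sigma)$ and $(q',E',\sigma')$ be geometric points with the
same image. At a generic point $\eta$, put $F=q(\ker q'_\eta)\subset E_\eta$.
The polynomials $f_\nu^\sigma$ are invariant under translation by
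$\mathbf F$. So we get a compatible filtration by giving weight $-1$ to $F$
and weight $0$ to the quotient. As $(E,\sigma)$ is not null, $F=0$. By
symmetry, $q$ and $q'$ have the same kernel at the generic points, hence
everywhere, because $E$ and $E'$ are torsion free. The two points therefore
coincide in $Q\times_SZ$. A proper morphism which is injective on geometric
points is finite.
\end{proof}

Let $R_2\subset R_1$ be the open subscheme of nondegenerate objects. Let
$R_3\subset R_2$ be the closed subscheme of principal $G$-sheaves, given by
lemma \ref{norm}. For a semistable family over $T$, the ways of making it
based form a $\GL(H)$-torsor over $T$. Hence $[R_3/\GL(H)]$ is the stack of
semistable principal $G$-sheaves, and similarly for $R_1$ and $R_2$.

\section{Construction of a quotient}\label{secquotient}

By a \emph{quotient} we mean an affine invariant morphism given locally by
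the ring of invariants of $\GL(H)$. We use the following facts from
\cite{Ses} and \cite[\S\S5--7]{Al}. A quotient is categorical and surjective,
and it sends closed invariant sets to closed sets. It identifies two
geometric points if and only if the closures of their orbits meet. In
characteristic zero it commutes with base change. If the target of a finite
equivariant morphism has a quotient, then so does the source, and the induced
morphism is finite.

The scheme $Z^{ss}$ has a quotient, namely the Proj of the ring of
semi-invariants. It is projective over $S$, because the scalars in $\GL(H)$
act on $Z$ with positive weights. By proposition \ref{finite}, $R_1$ has a
quotient $\fM_1$ which is projective over $S$.

\begin{proposition}\label{limits}
Let $x=(q,E,\sigma)$ be a geometric point of $R_1$. The objects obtained as
limits in $R_1$ of $x$ under one-parameter subgroups are exactly the
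$\gr(E,\sigma)$, for admissible filtrations. In particular, these are
semistable.
\end{proposition}

\begin{proof}
Let $\lambda$ give the filtration $H_\bullet$, and let $E_\bullet$ be the
filtration which it generates. By proposition \ref{finite}, the limit exists
in $R_1$ if and only if $H_\bullet$ is compatible with $z$ and
$w(H_\bullet)=0$. In that case $E_\bullet$ is admissible, by \eqref{ineq} and
proposition \ref{compare}. The limit was computed in the proof of proposition
\ref{finite}, from the lattices generated by $q\circ\lambda(t)$. These are
the Rees lattices of $E_\bullet$, so the limit is $\gr(E,\sigma)$.

Conversely, let $E_\bullet$ be admissible. By proposition \ref{compare}, the
filtration $H_\bullet=H^0(E_\bullet(m))$ generates it and has $w=0$. Any
splitting of $H_\bullet$ gives the required $\lambda$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(1)]
In a geometric fiber of $R_1\to S$, the closure of an orbit contains a unique
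closed orbit, and this is reached by a one-parameter subgroup
\cite[Th.~1.4]{Ke}. If $x\in R_2$, this closed orbit is in $R_2$, by
proposition \ref{limits}, lemma \ref{gfilt} and the remarks after lemma
\ref{extension}. Since $R_2$ is open, it is a union of fibers of
$R_1\to\fM_1$. So it is the preimage of an open subscheme
$\fM_2\subset\fM_1$. The closed subscheme $R_3$ then has a quotient
$\fM_G^\tau$, which is finite over $\fM_2$ and hence quasi-projective. Being
categorical, it corepresents the functor. By proposition \ref{limits}, its
geometric points are the S-equivalence classes.

A point of $R_3$ fails to be stable if and only if it has an admissible basic
filtration which is not scalar. By \eqref{ineq} and proposition
\ref{compare}, this means that $H$ has a nonscalar filtration with weights in
$[-J,J]$, compatible with $z$ and with $w=0$. This is a closed condition,
because flag schemes are proper. Next, $\gr\SP\cong\SP$ for a scalar
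admissible filtration. For a nonscalar one, $\gr\SP$ inherits a nonscalar
admissible filtration, so it is not stable. Hence the S-equivalence class of
a stable object is its isomorphism class, and the stable locus is the
preimage of an open subscheme.

Finally, let $S$ be arbitrary. The spaces constructed over affine open sets
glue, by their universal property. One value of $m$ serves for a finite cover
of $S$. The linearization $\theta$ corresponds to the line bundle
$\bigotimes_a\det(p_{T*}E_a(m))^{-c_a}$, which is defined for every
semistable family over a scheme $T$. A power of it descends to a relatively
ample line bundle on $\fM_G^\tau$.
\end{proof}

\section{Projectivity as semistable reduction}

We use the notation $A$, $K$, $L_\eta$ of theorem \ref{reduction}. Let
$O_\eta\subset L_\eta$ be the strict henselization. It is a discrete
valuation ring with the same uniformizer $\varpi$ as $A$, and its residue
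field is the separable closure of $k(\eta)$. A finite extension of $K$, with
valuation ring $A'$, does not change the closed fiber, and replaces $O_\eta$
by $O_\eta\otimes_AA'$.

\begin{lemma}\label{lattices}
Let $(\SE,\sigma)$ be a semistable family of pseudo-principal sheaves over
$A$. Assume that its generic fiber is nondegenerate, and that the principal
bundle which it defines is trivial over every $L_\eta$. Then the closed fiber
is nondegenerate.
\end{lemma}

\begin{proof}
A trivialization identifies $\SE\otimes L_\eta$ with $V\otimes L_\eta$, and
each $f^\sigma$ with $f$. This gives two graded lattices,
$\SE\otimes O_\eta$ and $V\otimes O_\eta$, and the polynomials are integral
on both. Choose a graded basis $e=(e_i)$ of the first such that
$(\varpi^{j_i}e_i)$ is a basis of the second. Give $e_i$ the weight $j_i$.
Passing to the second basis multiplies the coefficient of a monomial of
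weight $j$ by $\varpi^j$. So the monomials whose coefficient in the basis $e$
is a unit have weight $\geq0$. That is, the weights define a compatible
filtration of the reduction modulo $\varpi$.

Now $\omega$ is a unit on the second basis, so
$\sum j_i=-\operatorname{ord}\omega^\sigma(e)$. If $\omega^\sigma$ vanished
at $\eta$, the stalk at $\eta$ would be null over the separable closure of
$k(\eta)$. By lemma \ref{descent} it would be null, contradicting
semistability.
\end{proof}

\begin{proof}[Proof of theorem \ref{reduction}]
If the family extends, then $P$ extends to $O_\eta$. There it is trivial,
because $G$ is smooth and $O_\eta$ is strictly henselian.

Conversely, the given point of $\fM_1(K)$ extends to $A$, since $\fM_1$ is
projective. After a finite extension of $K$, this lifts to an $A$-point of
$[R_1/\GL(H)]$ extending the given object \cite[Th.~A.8]{AHH}. Thus we have a
semistable pseudo-principal family over $A$. After a further extension, lemma
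\ref{lattices} shows that it is nondegenerate. It is principal by lemma
\ref{norm}(1).
\end{proof}

\begin{lemma}\label{tame}
Under the hypothesis of theorem \ref{main}(3), every principal $G$-bundle $P$
over $L_\eta$ becomes trivial after a finite extension of $K$.
\end{lemma}

\begin{proof}
Over $O_\eta$, the group $G^\circ$ is split and $G/G^\circ$ is constant. A
field extension of $L_\eta$ whose degree $d$ is invertible in $A$ is tame and
totally ramified. So it is $L_\eta(\varpi^{1/d})$, and it comes from an
extension of $K$.

The scheme $P/G^\circ$ has a point over an extension of degree dividing
$|G/G^\circ|$. We may therefore assume that $P$ comes from a
$G^\circ$-bundle. By Grothendieck's theorem (\cite{Gr1}, \cite[\S1]{To}), a
torsor under a split connected reductive group is trivialized by finite
extensions whose degrees have greatest common divisor dividing the torsion
index. If $n\geq2$, one of these degrees is invertible in $A$, and we are
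done.

If $n=1$, the field $L_\eta\otimes_K\overline K$ has transcendence degree one
over $\overline K$, so it is $C_1$. Over such a field, torsors under
connected reductive groups are trivial, by Steinberg's theorem
\cite[8.6]{Bo-Sp}. A trivialization is defined after a finite extension
of $K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(2) and (3)]
Every specialization in $R_1$ is realized by a complete discrete valuation
ring with algebraically closed residue field. By lemmas \ref{lattices} and
\ref{tame}, the open set $R_2$ is stable under specialization, so it is
closed in $R_1$. Therefore $\fM_2$ is closed in $\fM_1$, and $\fM_G^\tau$ is
projective. In characteristic zero the hypothesis of (3) is automatic, and
both $I$ and the quotient commute with base change.
\end{proof}

\section{Comparison with other moduli spaces}\label{secexamples}

Let $X$ be a smooth complex variety and $G$ a connected reductive group. Let
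$Z'$ be the center of $[G,G]$, let $\mathfrak g'$ be the Lie algebra of
$[G,G]$, and let $\chi_1,\dots,\chi_q$ be a basis of the characters of $G$.
The group $G/Z'$ has the faithful representation
$$
V=\mathfrak g'\oplus\chi_1\oplus\dots\oplus\chi_q\oplus
(\chi_1\cdots\chi_q)^{-1}.
$$
Consider the components of our space on which the summands of rank one are
line bundles. Their points are the triples of \cite{G-S} for $G/Z'$. If $F$
is the summand corresponding to $\mathfrak g'$, summation by parts gives, for
a $G$-filtration,
$$
W(E_\bullet)=-\frac1{P_F}\sum_j
\big(\operatorname{rk}(F)P_{F_j}-\operatorname{rk}(F_j)P_F\big).
$$
So the notions of semistability agree as well. In \cite[\S3]{G-S} the space
for $G$ is obtained from the one for $G/Z'$ as a finite cover. On general
fibers we treat $G$ directly, with a faithful representation.

When $V$ has a single summand and the fibers are integral, definition
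\ref{defstable} is the semistability condition of \cite{Sch2,GLSS1,La3}. The
objects of \cite{La3} are only asked to be principal bundles generically, so
they correspond to $\fM_2$. Our proof shows that $\fM_2$ is also
quasi-projective, and projective under the hypothesis of theorem
\ref{main}(3). The space $\fM_1$ is projective with no hypothesis on the
characteristic. The first example shows that $\fM_2$ can be larger than
$\fM_G^\tau$. The others concern the hypotheses of theorem \ref{main}.

\subsection*{Example 1}
Let $X$ be an irreducible complex curve with one node. Let
$\nu:\widetilde X\to X$ be its normalization, of genus at least two, and let
$x,y$ lie over the node. Take a third point $u$, and a stable bundle $F$ of
rank $3$ with $\det F=\SO(-x-y-u)$. The sheaf $E=\nu_*F$ is stable and has
the Hilbert polynomial of $\SO_X^3$. The form
$$
\textstyle\bigwedge^3E\longrightarrow\nu_*\SO(-x-y-u)\subset\SO_X
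$$
makes it a semistable nondegenerate object for $\operatorname{SL}_3$. The
form vanishes at the smooth point $\nu(u)$, so there is no principal bundle
on $U_E$.

\subsection*{Example 2}
This example has a nonreduced fiber. Let $C$ and $C'$ be complex elliptic
curves which are not isogenous. Write $C$ as a double cover $w^2=h(x)$ of
$\PP^1$, with involution $\iota$. Let $A=\CC[[t]]$, let $D\to\PP^1_A$ be the
double cover $y^2=t^2h(x)$, and put $X=D\times C'$. The substitution $y=tw$
gives a morphism $(C\times C')_A\to X$ which is an isomorphism over $K$.

Take connected \'etale $\ZZ/3$-covers of $C$ and $C'$. Through the Heisenberg
embedding $(\ZZ/3)^2\subset\operatorname{PGL}_3$, they give a principal
bundle $P$ on $C\times C'$. Its adjoint bundle is a sum of torsion line
bundles, so $P$ is semistable for the adjoint representation. Its Brauer
class $\beta$ is the image of a nonzero element of
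$H^1(C,\ZZ/3)\otimes H^1(C',\ZZ/3)$. Divisors map to the other K\"unneth
summands, so $\beta$ has order three, also over the function field. Moreover
$\iota^*\beta=-\beta$.

Suppose that, after a finite extension of $K$, the bundle $P_K$ extends over
the generic point of the closed fiber of $X$. Pull the extension back to the
corresponding local ring of $(C\times C')_A$. Its class is $\beta$, because
the Brauer group of a discrete valuation ring injects into that of its
fraction field. Restricting to the residue field, we find that $\beta$ comes
from $\CC(\PP^1\times C')$. Then $\iota^*\beta=\beta$, a contradiction. So no
limit of $P_K$ is a principal bundle on a nonempty open set, whatever notion
of stability is used.

\subsection*{Example 3}
Let $X$ be an elliptic curve over $\overline{\mathbb F}_p[[t]]$ with ordinary
generic fiber and supersingular closed fiber, and let $G=\ZZ/p$. Principal
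$G$-sheaves are principal bundles, and all of them are semistable. After a
finite extension, the generic fiber has a geometrically nontrivial one. It
has no limit, since by proper base change every $\ZZ/p$-torsor on $X_{A'}$ is
trivial, for every finite extension $A'$. So $\fM_G^\tau$ is not proper.

\subsection*{Example 4}
Let $C$ be a complex elliptic curve and $0\neq\xi\in H^1(C,\SO_C)$. The
$\mathbb G_a$-bundle on $C_{\CC((t))}$ with class $t^{-1}\xi$ does not extend
to $C_{A'}$ for any finite extension $A'$ of $\CC[[t]]$, because its class is
not integral. So reductivity cannot be dropped either.

\end{document}
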